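# Relatively Complete Verification of Continuous and Nondeterministic Probabilistic Programs

Claude

*Autonomous unpublished manuscript*

### Three Quantifier Blocks Are Necessary and Sufficient

**Abstract.** Batz, Kaminski, Katoen, and Matheja introduced a language $\mathsf{Exp}$ of quantitative assertions and proved it closed under weakest preexpectations of discrete, purely probabilistic while programs. We prove that the same language, *without any new construct*, is expressive for programs over the reals with continuous sampling, binary demonic and angelic choice, countable angelic choice, recursion, conditioning, and rewards. It also expresses weakest liberal preexpectations, conditional preexpectations, and expected runtimes.

We then determine how much quantifier alternation is needed. Over real states, the fragment with $n$ quantifier blocks, starting with suprema, is expressive *if and only if $n\ge 3$*. For rational initial states, a single block suffices. These upper bounds use the recent Diophantine definition of $\mathbb Z$ in $\mathbb Q$ by Bhargava and Burungale. Without it they increase by one, and expressiveness of $\mathsf{Exp}$ itself is unaffected.

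## 1 Introduction

A probabilistic program maps each input to a distribution over outputs. Programs that describe statistical models or randomized controllers do more than flip coins. They draw real numbers, discard runs that contradict an observation, and leave some decisions to their environment.

Weakest preexpectation reasoning [13, 16] gives a semantics to all of these features. For a program $C$ and a function $X$ on final states, $\mathsf{wp}[\![C]\!](X)$ maps an initial state to the expected final value of $X$. A verifier must also be able to write such functions down. An assertion language is called *expressive* if it is closed under $\mathsf{wp}$. This is the property behind relative completeness in the sense of Cook [7].

*Expressiveness for discrete programs.* Batz, Kaminski, Katoen, and Matheja [3] proved that a language $\mathsf{Exp}$, built from arithmetic, guards, suprema, and infima, is expressive for while programs with rational variables and coin flips. They left nondeterminism and weakest liberal preexpectations open, and they conjectured expressiveness for expected runtimes. Their theorem covers neither continuous distributions nor recursion, and it gives no bound on the quantifiers of the resulting assertion.

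*Main contribution.* We keep their syntax and prove the following.

> $\mathsf{Exp}$ is expressive for recursive programs with real variables, continuous sampling, bounded nondeterminism, countable angelic choice, conditioning, and rewards. Its three-block fragment is already expressive, and its two-block fragment is not.

Let $\mathsf{Exp}_n$ consist of the assertions with $n$ alternating quantifier blocks, the first being a block of suprema. The table shows how many blocks suffice to express $\mathsf{wp}[\![C]\!](f)$, for every $C$ (Theorem 7.1). No entry can be lowered (Section 8).

| postexpectation $f$ in | $\mathsf{Exp}_0$ | $\mathsf{Exp}_1$ | $\mathsf{Exp}_2$ | $\mathsf{Exp}_n$, $n\ge3$ |
|---|---|---|---|---|
| rational initial states | 1 | 1 | 2 | $n$ |
| all real states | 2 | 2 | 3 | $n$ |

Corollary 7.2 proves the conjecture on expected runtimes and answers the question on liberal preexpectations. Even in the original setting of [3], the table says something new: if the postexpectation needs no infimum, then neither does its preexpectation. The upper bounds use the preprint [6]. With the published theorem of Koenigsmann [12] in its place, they hold with one more block.

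*Challenges and usefulness.* The proof in [3] sums over Gödel numbers of execution paths. This fails twice in our setting. Real states have no Gödel numbers, and under nondeterminism a preexpectation is not a fixed sum over paths. Moreover, $\mathsf{Exp}$ has no integrals and all its quantifiers range over a countable set.

A second difficulty is specific to the reals. A loop can test polynomials of unbounded degree, whereas a single assertion mentions only finitely many polynomials. This mismatch is the source of the threshold three.

Our result provides exact loop summaries, valid at all real states, in a syntax that already exists. Their quantifier prefix is independent of how loops, choices, and samples are nested.

*Further related work.* The dissertation [2] also studies the syntax of expectations for discrete programs. Majumdar and Sathiyanarayana [14] give termination rules that are complete relative to arithmetic, for discrete programs with bounded demonic choice. They explicitly exclude continuous sampling. Batz, Katoen, Randone, and Winkler [5] treat continuous programs by replacing integrals with Riemann sums, which yields sound bounds but not exact expressions. Lower semicomputability of expected outcomes of discrete programs is shown in [9].

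Several of our tools have earlier sources. Recovering a value from its rational cut is taken from [3]. Alternating suprema and infima of computable families appear in Zheng and Weihrauch [23], and hierarchies built on semialgebraic sets in Cucker [8]. That taking measures preserves arithmetical complexity is a principle of effective descriptive set theory, see Kechris [11]. Our Lemma 6.2 describes a real point by its ideal of algebraic relations. This idea occurs in work on algebraic computation models, notably by Neumann and Pauly [18], who also show that algebraic and topological complexity agree from two limits on. The obstruction in Section 9 is the classical one for countable nondeterminism [1].

*Organization of the paper.* Sections 2 and 3 define programs and assertions. Section 4 outlines the expressiveness proof, which occupies Sections 5–7. Section 8 proves optimality, and Section 9 treats unbounded demonic choice. Section 10 discusses consequences, and Section 11 concludes.

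## 2 Probabilistic Programs over the Reals

### 2.1 Syntax and States

Arithmetic expressions and guards are those of [3]:
$$a ::= r\in\mathbb Q_{\ge0}\mid x\mid a+a\mid a\cdot a\mid a\mathbin{\dot-}a,\qquad \varphi ::= a<a\mid\varphi\wedge\varphi\mid\neg\varphi .$$
Here $\dot-$ is subtraction truncated at $0$. Other comparisons and connectives are abbreviations.

The language $\mathsf{pGCL}$ has `skip`, assignments, sequencing, probabilistic choice with rational bias, conditionals, and while loops. The language $\mathsf{pGCL}^+$ has all instructions of the table below, while loops, and calls $\mathtt{call}\ P$. Calls refer to a finite list of parameterless, possibly mutually recursive procedures.

Variables take values in $\mathbb R_{\ge0}$. Only finitely many variables $x_1,\dots,x_d$ matter for a given program and assertion, so a *state* is a point $\sigma\in\mathbb R_{\ge0}^d$. It is *rational* if it lies in $\mathbb Q_{\ge0}^d$.

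### 2.2 Weakest Preexpectations

A *semantic expectation* is a Borel function $X$ from states to $[0,\infty]$. We set $0\cdot\infty=0$, write $[\varphi]$ for the indicator of $\varphi$, and write $X[x/a]$ for $\sigma\mapsto X(\sigma[x\mapsto a(\sigma)])$.

| $C$ | $\mathsf{wp}[\![C]\!](X)$ |
|---|---|
| $\mathtt{skip}$ | $X$ |
| $\mathtt{abort}$ | $0$ |
| $x:=a$ | $X[x/a]$ |
| $C_1;C_2$ | $\mathsf{wp}[\![C_1]\!](\mathsf{wp}[\![C_2]\!](X))$ |
| $\{C_1\}[p]\{C_2\}$ | $p\cdot\mathsf{wp}[\![C_1]\!](X)+(1-p)\cdot\mathsf{wp}[\![C_2]\!](X)$ |
| $\mathtt{if}(\varphi)\{C_1\}\mathtt{else}\{C_2\}$ | $[\varphi]\cdot\mathsf{wp}[\![C_1]\!](X)+[\neg\varphi]\cdot\mathsf{wp}[\![C_2]\!](X)$ |
| $x:\approx\mathtt{unif}$ | $\int_0^1X[x/t]\,dt$ |
| $C_1\sqcap C_2$ (demonic) | $\min(\mathsf{wp}[\![C_1]\!](X),\mathsf{wp}[\![C_2]\!](X))$ |
| $C_1\sqcup C_2$ (angelic) | $\max(\mathsf{wp}[\![C_1]\!](X),\mathsf{wp}[\![C_2]\!](X))$ |
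| $\mathtt{pick}\ x$ (countable angelic) | $\sup_{r\in\mathbb Q_{\ge0}}X[x/r]$ |
| $\mathtt{observe}(\varphi)$ | $[\varphi]\cdot X$ |
| $\mathtt{reward}(a)$ | $a+X$ |

We read $\mathtt{while}(\varphi)\{C\}$ as a call to a procedure $W$ with body $\mathtt{if}(\varphi)\{C;\mathtt{call}\ W\}\mathtt{else}\{\mathtt{skip}\}$. Let $C^0$ be $C$ with every call replaced by `abort`. Let $C^{k+1}$ be $C$ with every $\mathtt{call}\ P$ replaced by $(\mathrm{body}\,P)^k$. These programs are call-free, and as in [20] we put
$$\mathsf{wp}[\![C]\!](X)=\sup_k\ \mathsf{wp}[\![C^k]\!](X).\tag{1}$$

Each rule in the table commutes with suprema of increasing sequences, both in $X$ and in the transformers of the subprograms. For sampling this is monotone convergence. By Kleene's theorem, (1) is therefore the usual least fixed point semantics. On $\mathsf{pGCL}$ and rational states it is the semantics of [3].

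The *weakest liberal preexpectation* $\mathsf{wlp}[\![C]\!](X)$ is defined for $X\le1$ and programs without `reward` and `pick`. It follows the same rules, except that `abort` yields $1$ and (1) has an infimum. For $\mathsf{wlp}$ we also admit the countable demonic choice $\mathtt{havoc}\ x$, with rule $\inf_{r\in\mathbb Q_{\ge0}}X[x/r]$. Dually to the above, this is the greatest fixed point semantics.

## 3 Syntactic Expectations

### 3.1 Syntax and Semantics

The language $\mathsf{Exp}$ of [3] is given, up to the order of factors, by
$$f::=a\mid[\varphi]\cdot f\mid f+f\mid a\cdot f\mid \mathsf{Sup}\,x\colon f\mid\mathsf{Inf}\,x\colon f .$$
Sums and products are interpreted pointwise, and $[\varphi]$ abbreviates $[\varphi]\cdot1$. As in [3], the quantifiers range over the *rationals*:
$$[\![\mathsf{Sup}\,x\colon f]\!]=\sup_{r\in\mathbb Q_{\ge0}}[\![f]\!][x/r],\qquad[\![\mathsf{Inf}\,x\colon f]\!]=\inf_{r\in\mathbb Q_{\ge0}}[\![f]\!][x/r].$$
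Our only change is that free variables may hold real numbers.

It matters that the quantifiers stay rational. With real quantifiers, the graph of every assertion would be definable in the ordered field of reals. Then not even the probability $\pi/4$ of hitting a quarter disc would be expressible.

### 3.2 Fragments and Expressiveness

Let $\mathsf{Exp}_n$ be the set of expectations
$$\mathsf{Sup}\,\vec v_1\ \mathsf{Inf}\,\vec v_2\ \mathsf{Sup}\,\vec v_3\cdots\colon h$$
with $n$ possibly empty blocks and quantifier-free $h$. Every expectation can be brought effectively into some $\mathsf{Exp}_n$ by the prenex rules of [3, Section 8]. These rules remain valid at real states, because adding a constant and multiplying by a finite constant commute with nonempty suprema and infima.

**Definition 3.1.** A set $\mathcal F$ of syntactic expectations is *expressive over real states* for a class of programs if, for every program $C$ in the class and every $f\in\mathcal F$, some $g\in\mathcal F$ satisfies $[\![g]\!]=\mathsf{wp}[\![C]\!]([\![f]\!])$. It is *expressive over rational states* if this equality is required only at rational states. △

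The second notion restricts only the initial state. The program may still sample real numbers.

### 3.3 Definability Results

We use three classical theorems.

- *Tarski* [22]. A first-order formula over the ordered field $\mathbb R$ with rational constants can be turned effectively into an equivalent quantifier-free one, and such sentences are decidable. Hence definable sets of states are exactly those given by guards, and exactly the Boolean combinations of sign conditions on rational polynomials.
- *Davis–Putnam–Robinson–Matiyasevich (DPRM)* [15]. Every recursively enumerable (r.e.) subset of $\mathbb N^l$ is, effectively, a projection of the set of natural zeros of an integer polynomial.
- *Hilbert's basis theorem.* Every ideal of $\mathbb Q[x_1,\dots,x_d]$ is finitely generated.

We also need one of the following two theorems.

**Theorem 3.2** (Koenigsmann [12]). *There is an integer polynomial $p$ such that $q\in\mathbb Q$ is an integer iff $p(q,\vec w)\ne0$ for all rational $\vec w$.*

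**Theorem 3.3** (Bhargava and Burungale [6]). *There is an integer polynomial $p$ such that $q\in\mathbb Q$ is an integer iff $p(q,\vec w)=0$ for some rational $\vec w$.*

Theorem 3.3 is a recent preprint, so we track its use. **A bound marked † uses Theorem 3.3. With Theorem 3.2 instead, it holds with one more block.**

An *$\exists_m$-formula* is a guard preceded by $m$ alternating blocks of quantifiers over $\mathbb Q_{\ge0}$, the first block being existential.

**Lemma 3.4.** *Every r.e. set $A\subseteq\mathbb Q_{\ge0}^l$ is defined by an $\exists_1$-formula.*†

*Proof.* Apply DPRM to the set of tuples $(p_1,q_1,\dots,p_l,q_l)\in\mathbb N^{2l}$ with all $q_i>0$ and $(p_1/q_1,\dots,p_l/q_l)\in A$. Then $\vec z\in A$ iff there are $\vec p,\vec q,\vec u$ in $\mathbb Q_{\ge0}$ that are integers, satisfy $q_iz_i=p_i$, and solve the DPRM equation.

Express integrality by Theorem 3.3, or by Theorem 3.2 at the cost of a universal block. Write signed variables as differences of nonnegative ones, and move negative terms to the other side of each equation. ∎

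## 4 Expressiveness — Overview

We separate the analysis of programs from the encoding in $\mathsf{Exp}$ by means of intermediate classes $\mathcal L_n$. These consist of $n$-fold alternating limits of computable families of semialgebraic functions. The proof follows the chain
$$\mathsf{Exp}_n\ \longrightarrow\ \mathcal L_n\ \xrightarrow{\ \mathsf{wp}[\![C]\!]\ }\ \mathcal L_n\ \longrightarrow\ \mathsf{Exp}_{\nu(n)},$$
where
$$\nu(0)=\nu(1)=2,\qquad \nu(n)=\max(n,3)\quad\text{for } n\ge2 .$$

Section 5 establishes the first two arrows. No instruction raises the level, not even an integral or a minimum. The supremum (1) can therefore be merged with the outermost limit.

Section 6 establishes the last arrow. The obstacle is to evaluate an arbitrary guard, given only by its code, at a real state. We guess finitely many polynomials that generate all algebraic relations of the state. Checking the guess takes two alternating quantifiers. Once it is correct, every guard can be decided from a sufficiently small rational box around the state. The guess is made once, in the outermost block, so it costs nothing from level three on.

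## 5 Towers of Semialgebraic Functions

Call $s\colon\mathbb R^d_{\ge0}\to\mathbb R_{\ge0}$ *semialgebraic* if its graph is definable in the ordered field $\mathbb R$ with rational constants. Such a function is always presented by a defining formula. Quantifier-free expectations are semialgebraic. So are sums, products, minima, maxima, and substitution instances of semialgebraic functions.

**Definition 5.1.** For $n\ge1$, an *$n$-tower* is a computable family $(s_k)_{k\in\mathbb N^n}$ of semialgebraic functions. Its *value* is
$$\sup_{k_1}\ \inf_{k_2}\ \sup_{k_3}\cdots\ s_k .$$
The class $\mathcal L_n$ consists of the values of $n$-towers. A *code* of a tower is an index of an algorithm computing $k\mapsto s_k$. A tower is *normal* if

- (N1) $s_k$ is nondecreasing in $k_1,k_3,\dots$ and nonincreasing in $k_2,k_4,\dots$;
- (N2) $s_k$ takes its values in the finite set $2^{-k_n}\mathbb N\cap[0,k_1]$. △

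Members of $\mathcal L_n$ are Borel, and dummy indices show $\mathcal L_n\subseteq\mathcal L_{n+1}$. Under (N1), the value is the iterated limit $\lim_{k_1}\cdots\lim_{k_n}s_k$, since each limit preserves monotonicity in the remaining indices. Below, "effectively" means by a computable operation on codes.

**Lemma 5.2.** *Every $n$-tower can be turned effectively into a normal $n$-tower with the same value.*

*Proof.* Put
$$u_k=\max_{j_1\le k_1}\ \min_{j_2\le k_2}\cdots\ s_j .$$
This family satisfies (N1). Finite maxima and minima are continuous on $[0,\infty]$. Letting $k_n\to\infty$ thus replaces the innermost bounded operator by the unbounded one. Repeating this for $k_{n-1},\dots,k_1$ shows that $u$ has the same value as $s$.

Passing to $\min(u_k,k_1)$ preserves (N1) and the value. Finally, round this function to the grid $2^{-k_n}\mathbb N$, downwards if $n$ is odd and upwards if $n$ is even. The result is semialgebraic, since it has finitely many values and definable level sets. It satisfies (N2).

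Rounding is monotone. Refining the grid can only increase a number rounded down and only decrease a number rounded up. Hence (N1) is preserved. The error is at most $2^{-k_n}$ and disappears in the innermost limit. ∎

**Lemma 5.3.** *The class $\mathcal L_n$ contains all semialgebraic functions and is effectively closed under*

1. *substitution $X\mapsto X[x/a]$;*
2. *suprema of sequences given by a computable sequence of codes;*
3. *binary $+$, $\cdot$, $\min$, and $\max$;*
4. *integration $X\mapsto\int_0^1X[x/t]\,dt$.*

*Proof.* A semialgebraic function is the value of a constant tower. For part 1, substitute in every entry. For part 2, merge the index of the sequence with $k_1$ by a pairing function.

For part 3, take normal towers $s$ and $s'$ and apply the operation entrywise. The resulting tower satisfies (N1). For fixed $k_1$, the entries of $s$ and $s'$ lie in $[0,k_1]$. The limits in $k_n,\dots,k_2$ therefore commute with the operation by continuity. The remaining limit is increasing, and all four operations commute with increasing limits in $[0,\infty]$.

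For part 4, take a normal tower $s$ for $X$ and put $I_k=\int_0^1s_k[x/t]\,dt$. We first show that $I$ is a tower. By (N2) and Tarski's theorem, we can compute a finite representation $s_k=\sum_jc_j[\varphi_j]$ with rational $c_j\ge0$. It thus suffices to show, effectively in a guard $\varphi$, that the length of
$$A(\sigma)=\{t\in[0,1]\mid\sigma[x\mapsto t]\models\varphi\}$$
is a semialgebraic function of $\sigma$.

Write $\varphi$ in terms of sign conditions on polynomials whose degrees add up to $D$. For each $\sigma$, those polynomials that do not vanish identically in $t$ have at most $D$ roots altogether. So $A(\sigma)$ is a union of at most $M=2D+1$ disjoint, possibly degenerate intervals. Its length equals $y$ iff there are $0\le a_1\le b_1\le\dots\le a_M\le b_M\le1$ with
$$\bigcup_i(a_i,b_i)\subseteq A(\sigma)\subseteq\bigcup_i[a_i,b_i]\qquad\text{and}\qquad y=\sum_i(b_i-a_i).$$
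This is a first-order condition, as required.

The tower $I$ inherits (N1). The limits in $k_n,\dots,k_2$ commute with the integral by dominated convergence, with bound $k_1$. The limit in $k_1$ commutes with it by monotone convergence. Hence $I$ has value $\int_0^1X[x/t]\,dt$. ∎

**Lemma 5.4.** *If $f\in\mathsf{Exp}_n$, then effectively $[\![f]\!]\in\mathcal L_{\max(n,1)}$.*

*Proof.* Rename the bound variables apart. For each block, enumerate the rational tuples of the appropriate length. Let $s_k$ be the quantifier-free part of $f$ with the $k_i$-th tuple substituted for the $i$-th block. Empty blocks, and the case $n=0$, give dummy indices. ∎

**Theorem 5.5.** *For $C\in\mathsf{pGCL}^+$ and $X\in\mathcal L_n$, we have $\mathsf{wp}[\![C]\!](X)\in\mathcal L_n$. A code is computable from $C$ and a code of $X$.*

*Proof.* For call-free $C$, compute the code by recursion on $C$. Every rule of Section 2.2 is composed of operations from Lemma 5.3. In particular, sampling uses part 4, and `pick` uses parts 1 and 2.

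For general $C$, apply this one algorithm to the computable sequence $C^0,C^1,\dots$ of unfoldings. Then use (1) and part 2. ∎

## 6 From Towers to Syntactic Expectations

### 6.1 Effective Borel Predicates

For $\vec c\in\mathbb Q_{\ge0}^d$ and $\varepsilon\in\mathbb Q_{\ge0}$, the *box* $B(\vec c,\varepsilon)$ is the set of states satisfying the guard
$$\bigwedge_i\ (x_i<c_i+\varepsilon\ \wedge\ c_i<x_i+\varepsilon).$$

We consider predicates $W(z,\sigma)$, where $z$ is a tuple of *discrete parameters* from $\mathbb Q_{\ge0}$. Natural numbers, guards, and finite sets of polynomials may also serve as discrete parameters, through fixed computable surjections from $\mathbb Q_{\ge0}$.

A predicate is $\Sigma_1$ if it has the form $\exists B\colon A(z,B)\wedge\sigma\in B$, where $B$ ranges over boxes and $A$ is r.e. The $\Pi_m$ predicates are the negations of $\Sigma_m$ predicates. The $\Sigma_{m+1}$ predicates arise from $\Pi_m$ predicates by existential quantification of discrete parameters.

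This is the effective Borel hierarchy, and we use its standard properties [17, Chapter 3]. Each class is closed under $\wedge$ and $\vee$. The class $\Sigma_m$ is closed under existential, and $\Pi_m$ under universal, discrete quantifiers. Both are contained in $\Sigma_{m+1}\cap\Pi_{m+1}$. For predicates of $z$ alone, we recover the arithmetical hierarchy.

**Lemma 6.1.** *Every $\Sigma_m$ predicate is defined, at all real states, by an $\exists_m$-formula.*†

*Proof.* For $m=1$, quantify over $\vec c$ and $\varepsilon$, express $A$ by Lemma 3.4, and express membership in the box by its guard. Each further level negates the formula and adds one existential block. ∎

### 6.2 Evaluating Coded Guards

For a finite set $F\subseteq\mathbb Q[x_1,\dots,x_d]$, let $V(F)$ be the set of states at which all members of $F$ vanish. Define
$$T(F,\varphi,\sigma)\ :\Longleftrightarrow\ \text{there is a box } B\ni\sigma\text{ such that all points of }B\cap V(F)\text{ satisfy }\varphi .$$
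The condition on $(F,\varphi,B)$ is decidable by Tarski's theorem, so $T$ is $\Sigma_1$. Since $V(F)$ is closed, $\sigma\in V(F)$ is equivalent to $\neg T(F,\mathsf{false},\sigma)$ and is therefore $\Pi_1$. Consequently the predicate
$$G(F,\sigma)\ :\Longleftrightarrow\ \sigma\in V(F)\ \wedge\ \forall\varphi\colon\bigl(T(F,\varphi,\sigma)\vee T(F,\neg\varphi,\sigma)\bigr)$$
is $\Pi_2$.

**Lemma 6.2.**

1. *For every state $\sigma$ there is an $F$ with $G(F,\sigma)$.*
2. *If $\sigma\in V(F)$ and $T(F,\varphi,\sigma)$, then $\sigma\models\varphi$.*
3. *If $G(F,\sigma)$, then $\sigma\models\varphi$ iff $T(F,\varphi,\sigma)$ iff $\neg T(F,\neg\varphi,\sigma)$.*

*Proof.* For part 1, let $F$ be a finite generating set of the ideal of rational polynomials vanishing at $\sigma$. Then $\sigma\in V(F)$.

Any guard $\varphi$ depends only on the signs of finitely many rational polynomials $p$. If $p(\sigma)=0$, then $p$ lies in the ideal and vanishes on all of $V(F)$. If $p(\sigma)\ne0$, then $p$ has constant sign near $\sigma$. Hence, for a small enough box $B\ni\sigma$, the truth value of $\varphi$ is constant on $B\cap V(F)$.

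Part 2 holds because $\sigma\in B\cap V(F)$. For part 3, at least one of $T(F,\varphi,\sigma)$ and $T(F,\neg\varphi,\sigma)$ holds by $G(F,\sigma)$. By part 2, the one that holds gives the correct truth value, and the other fails. ∎

### 6.3 Universal Expectations

**Theorem 6.3.** *For all $n,d\ge1$, one can construct expectations $U_{n,d}\in\mathsf{Exp}_{\nu(n)}$† and $U'_{n,d}\in\mathsf{Exp}_n$†, with free variables among $z,x_1,\dots,x_d$, that have the following property. If $e$ is a code of an $n$-tower with value $X$, then $U_{n,d}[z/e]$ equals $X$ at all real states, and $U'_{n,d}[z/e]$ equals $X$ at all rational states.*

*Proof.* Let $(s_k)$ be the tower with code $e$. For $r\in\mathbb Q_{\ge0}$, compute a guard $\varphi_{e,k,r}$ equivalent to $r<s_k$. Put
$$P(e,r,\sigma)\ :\Longleftrightarrow\ \exists k_1\,\forall k_2\,\exists k_3\cdots\colon\ \sigma\models\varphi_{e,k,r}.$$
We have
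$$r<X(\sigma)\ \Longrightarrow\ P(e,r,\sigma)\ \Longrightarrow\ r\le X(\sigma).\tag{2}$$
This follows one quantifier at a time. If $r<\sup_jv_j$, then $r<v_j$ for some $j$, and if $r<\inf_jv_j$, then $r<v_j$ for all $j$. Conversely, $r\le v_j$ for some $j$ gives $r\le\sup_jv_j$, and $r\le v_j$ for all $j$ gives $r\le\inf_jv_j$.

By (2), and with $\sup\emptyset=0$,
$$X(\sigma)=\sup\{r\in\mathbb Q_{\ge0}\mid P(e,r,\sigma)\}.\tag{3}$$

We next find a single $\Sigma_{\nu(n)}$ predicate that agrees with $P$ whenever $e$ is a valid code. Let $T^+$ say that the computation of $\varphi_{e,k,r}$ halts and $T(F,\varphi_{e,k,r},\sigma)$ holds. Let $T^-$ say the same with $\neg\varphi_{e,k,r}$. Both are $\Sigma_1$ predicates of $(e,k,r,F,\sigma)$.

*The case $n=1$.* By Lemma 6.2, $P$ is equivalent to
$$\exists k\,\exists F\colon\ \sigma\in V(F)\wedge T^+ ,$$
which is $\Sigma_2$.

*The case $n\ge2$.* Let $R$ be $T^+$ if $n$ is odd and $\neg T^-$ if $n$ is even. By parts 1 and 3 of Lemma 6.2, $P$ is equivalent to
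$$\exists F\colon\ G(F,\sigma)\ \wedge\ \exists k_1\,\forall k_2\cdots\colon R .$$
The choice of $R$ lets it absorb the innermost quantifier, so the second conjunct is $\Sigma_n$. The first conjunct is $\Pi_2$. The whole predicate is thus $\Sigma_{\max(n,3)}$.

In both cases, Lemma 6.1 gives an $\exists_{\nu(n)}$-formula $\exists\vec v_1\forall\vec v_2\cdots\colon\psi$ for this predicate, with the variable $z$ holding $e$. Set
$$U_{n,d}=\mathsf{Sup}\,r,\vec v_1\ \ \mathsf{Inf}\,\vec v_2\cdots\colon\ [\psi]\cdot r .$$
On indicators, suprema and infima act as $\exists$ and $\forall$, and the finite factor $r$ commutes with them. So (3) shows that $U_{n,d}[z/e]$ defines $X$.

*Rational states.* Here $\sigma$ can be treated as a discrete parameter. The relations "$\varphi_{e,k,r}$ is defined and holds at $\sigma$" and "$\varphi_{e,k,r}$ is defined and fails at $\sigma$" are r.e. Using them in place of $T^+$ and $T^-$, and omitting $F$, shows that $P$ is $\Sigma_n$. The same construction then yields $U'_{n,d}$.

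All steps are effective in $n$ and $d$. ∎

**Corollary 6.4.** *The functions on real states that are definable in $\mathsf{Exp}$ are exactly the members of $\bigcup_n\mathcal L_n$. In particular, $\mathsf{Exp}$ is closed under the integration $X\mapsto\int_0^1X[x/t]\,dt$.*

*Proof.* Combine Lemmas 5.3 and 5.4 with Theorem 6.3. ∎

## 7 Expressiveness of the Language

**Theorem 7.1.** *The language $\mathsf{Exp}$ is expressive for $\mathsf{pGCL}^+$ over real states. More precisely, from $C\in\mathsf{pGCL}^+$ and $f\in\mathsf{Exp}_n$ one can compute*

1. *an expectation in $\mathsf{Exp}_{\nu(n)}$† that equals $\mathsf{wp}[\![C]\!]([\![f]\!])$ at all real states;*
2. *an expectation in $\mathsf{Exp}_{\max(n,1)}$† that equals $\mathsf{wp}[\![C]\!]([\![f]\!])$ at all rational states.*

*Apart from the names of variables and a single numeral, both expectations depend only on $n$ and the number $d$ of variables.*

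*Proof.* Let $m=\max(n,1)$. Lemma 5.4 gives a code of an $m$-tower for $[\![f]\!]$. Theorem 5.5 turns it into a code $e$ of an $m$-tower for $\mathsf{wp}[\![C]\!]([\![f]\!])$. Take $U_{m,d}[z/e]$ and $U'_{m,d}[z/e]$ from Theorem 6.3, and note that $\nu(m)=\nu(n)$.

Every expectation is equivalent to one in some $\mathsf{Exp}_n$. The first sentence of the theorem follows, whether we use Theorem 3.2 or Theorem 3.3. ∎

Restricting the first sentence to $\mathsf{pGCL}$ and rational states gives the main theorem of [3].

**Corollary 7.2.** *For $f\in\mathsf{Exp}$, each of the following is effectively expressible in $\mathsf{Exp}$ over real states.*

1. *The expected runtime $\mathsf{ert}[\![C]\!]([\![f]\!])$ of [10].*
2. *The liberal preexpectation $\mathsf{wlp}[\![C]\!]([\![f]\!])$, for $[\![f]\!]\le1$ and $C$ as in Section 2.2, possibly containing `havoc`.*
3. *For $C$ without nondeterminism and rewards, the conditional preexpectation $\mathsf{wp}[\![C]\!]([\![f]\!])/\mathsf{wlp}[\![C]\!](1)$ of [19], wherever its denominator is nonzero.*

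*Proof.* For part 1, insert $\mathtt{reward}(1)$ before each step that $\mathsf{ert}$ charges, including guard evaluations, and read nondeterministic choice as $\sqcup$. The $\mathsf{ert}$ rules then become the $\mathsf{wp}$ rules of the new program.

For part 2, we first express $1\mathbin{\dot-}f$. By a case split on its guards, the quantifier-free part of a prenex $f$ equals $\sum_i[\varphi_i]\cdot a_i$ with exclusive and exhaustive $\varphi_i$. Replace it by $\sum_i[\varphi_i]\cdot(1\mathbin{\dot-}a_i)$ and exchange $\mathsf{Sup}$ with $\mathsf{Inf}$. This defines $1\mathbin{\dot-}f$, because $t\mapsto1\mathbin{\dot-}t$ is continuous and antitone on $[0,\infty]$.

Now obtain $C^\bot\in\mathsf{pGCL}^+$ from $C$ and its procedures as follows. Exchange $\sqcap$ with $\sqcup$, replace `havoc` by `pick`, and replace $\mathtt{observe}(\varphi)$ by
$$\mathtt{if}(\varphi)\{\mathtt{skip}\}\mathtt{else}\{\mathtt{reward}(1);\mathtt{abort}\}.$$
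For all $X\le1$,
$$\mathsf{wlp}[\![C]\!](X)=1-\mathsf{wp}[\![C^\bot]\!](1-X).\tag{4}$$
For call-free programs this is a structural induction. The case of `observe` is the identity $1-[\varphi]X=[\varphi](1-X)+[\neg\varphi]$. In the other cases, $t\mapsto1-t$ commutes with averages and exchanges infima with suprema. Since unfolding commutes with $\bot$, taking limits gives (4) in general. Part 2 now follows from Theorem 7.1.

For part 3, let $Z=\mathsf{wp}[\![C^\bot]\!](0)\in\mathcal L_1$. By (4), the denominator is $1-Z$. Where it is nonzero, the quotient equals
$$\mathsf{wp}[\![C]\!]([\![f]\!])\cdot\sup_j\,(1+Z+\dots+Z^j).$$
If $f\in\mathsf{Exp}_n$, this function lies in $\mathcal L_{\max(n,1)}$ by Lemmas 5.3 and 5.4 and Theorem 5.5. Theorem 6.3 applies. ∎

## 8 Optimality of the Fragments

### 8.1 Real States

The failure of the low levels is already caused by deterministic programs. Consider

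```
C₁:  y := 1;  i := 1;
     while (i ≤ x) { y := y·x;  i := i+1 }

C₂:  C₁;  num := 0;  den := 1;
     while (num ≠ den·y) {
        if (num < den·y) { num := num+1 }
        else { num := 0;  den := den+1 }
     }
```

The program $C_1$ terminates with $y=x^{\lfloor x\rfloor}$. The second loop of $C_2$ tries all denominators in turn and terminates iff $y$ is rational. The expectation $f_{\mathrm{irr}}=\mathsf{Inf}\,q\colon[y\ne q]$ lies in $\mathsf{Exp}_2$ and is the indicator of "$y$ is irrational". Thus
$$\mathsf{wp}[\![C_2]\!](1)=\bigl[x^{\lfloor x\rfloor}\in\mathbb Q\bigr],\qquad\mathsf{wp}[\![C_1]\!]([\![f_{\mathrm{irr}}]\!])=\bigl[x^{\lfloor x\rfloor}\notin\mathbb Q\bigr].$$

**Theorem 8.1.** *Over real states, the first of these functions is not definable in $\mathsf{Exp}_1$, and the second is not definable in $\mathsf{Exp}_2$.*

*Proof.* Suppose that $g=\mathsf{Sup}\,\vec v\ \mathsf{Inf}\,\vec w\colon h$ defines the function in question, with $\vec w$ empty in the first case. Set all free variables other than $x$ to $0$. Let $\psi(x,\vec v,\vec w)$ be a guard equivalent to $h>1/2$. Since $g$ takes only the values $0$ and $1$,
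$$g(x)=1\iff\exists\vec v\,\forall\vec w\colon\psi(x,\vec v,\vec w),\tag{5}$$
where the quantifiers range over $\mathbb Q_{\ge0}$.

Write $\psi$ in terms of sign conditions on rational polynomials of degree at most $D$ in $x$. Fix an integer $N>\max(D,1)$ and put
$$J=(N,N+1),\qquad S=J\cap\{t\cdot2^{1/N}\mid t\in\mathbb Q\}.$$
The set $S$ is dense in $J$. Each $\xi\in S$ has $\xi^N\in\mathbb Q$, and has degree $N$ over $\mathbb Q$ by Eisenstein's criterion.

After substituting rationals for $\vec v$ and $\vec w$, each polynomial in $\psi$ is either identically zero or nonzero at $\xi$. We conclude:

$(*)$ For all rational $\vec v,\vec w$ and all $\xi\in S$, the truth value of $\psi(\cdot,\vec v,\vec w)$ is constant near $\xi$.

*The first function.* Take $\xi\in S$. Then $g(\xi)=1$, so $\psi(\xi,\vec v)$ holds for some $\vec v$. By $(*)$ and (5), $g=1$ on a neighbourhood of $\xi$. But only countably many $x\in J$ have $x^N\in\mathbb Q$, a contradiction.

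*The second function.* Let $A_{\vec v}=\{x\in J\mid\forall\vec w\colon\psi(x,\vec v,\vec w)\}$. By (5), the countably many sets $A_{\vec v}$ cover all but countably many points of $J$. By Baire's theorem, some $A_{\vec v}$ is dense in a nonempty open interval $J'\subseteq J$.

Take $\xi\in S\cap J'$. For every $\vec w$, the guard $\psi(\cdot,\vec v,\vec w)$ holds at points arbitrarily close to $\xi$, and hence at $\xi$ by $(*)$. So $g(\xi)=1$ by (5), although $\xi^N$ is rational. This is again a contradiction. ∎

Theorem 8.1 uses neither Theorem 3.2 nor Theorem 3.3. The remaining statements of this section rely on Theorem 3.3, except where noted.

**Corollary 8.2.** *Over real states, $\mathsf{Exp}_n$ is expressive for $\mathsf{pGCL}^+$ if and only if $n\ge3$. The same holds for $\mathsf{pGCL}$. No bound in Theorem 7.1 can be lowered.*

*Proof.* The equivalences follow from Theorems 7.1 and 8.1. Theorem 8.1 also shows that $\nu(0)$, $\nu(1)$, and $\nu(2)$ are optimal.

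For $n\ge2$, choose a set $A\subseteq\mathbb N$ that is $\Sigma_n$ but not $\Sigma_{n-1}$. By Lemma 6.1, its indicator on $\mathbb Q_{\ge0}$ is defined by some $f\in\mathsf{Exp}_n$. Suppose it were definable in $\mathsf{Exp}_{n-1}$ at rational states. By Lemma 5.4 and (2), $x\in A$ would be equivalent to $P(e,1/2,x)$ for a code $e$ of an $(n-1)$-tower. At rational states this is a $\Sigma_{n-1}$ condition, a contradiction. So $n$ blocks are needed even for $C=\mathtt{skip}$.

Finally, the program
$$C_{\mathbb N}\colon\quad i:=0;\ \mathtt{while}(i\ne x)\{i:=i+1\}$$
has $\mathsf{wp}[\![C_{\mathbb N}]\!](1)=[x\in\mathbb N]$. No quantifier-free expectation agrees with this on $\mathbb Q_{\ge0}$, since a semialgebraic subset of the line has finitely many components. ∎

### 8.2 Rational States

In the setting of [3], the fragment without infima is the least useful expressive language. Moreover, its expressiveness cannot be proved without proving Theorem 3.3.

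**Theorem 8.3.** *Consider $\mathsf{pGCL}$ over rational states.*

1. *Expressiveness of $\mathsf{Exp}_1$ is equivalent to the statement of Theorem 3.3.*
2. *Every expressive language containing the expectation $x$ defines every function definable in $\mathsf{Exp}_1$. This part does not use Theorem 3.3.*

*Proof.* One direction of part 1 is Theorem 7.1. For the other, let $\mathsf{Sup}\,\vec v\colon h$ express $\mathsf{wp}[\![C_{\mathbb N}]\!](1)$. Then $x\in\mathbb Q_{\ge0}$ is natural iff $h(x,\vec v)>0$ for some $\vec v$ in $\mathbb Q_{\ge0}$. This gives an existential definition of $\mathbb Z=\mathbb N\cup-\mathbb N$ in the ordered field $\mathbb Q$. It reduces to one polynomial equation in the usual way: use four squares for $\ge0$, inverses for $\ne0$, sums of squares for $\wedge$, and products for $\vee$.

For part 2, let $(s_k)$ be a normal $1$-tower for $f\in\mathsf{Exp}_1$, and put $s_{-1}=0$. By (N1) and (N2),
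$$\delta(k,\sigma)=2^{k+1}\bigl(s_k(\sigma)-s_{k-1}(\sigma)\bigr)$$
is a natural number. It is computable from $k$ and a rational state $\sigma$.

Let $C$ flip fair coins to choose $k$ with probability $2^{-k-1}$, and then assign $\delta(k,\sigma)$ to $x$. This is possible in $\mathsf{pGCL}$. The second loop of $C_2$ recovers numerators and denominators of the inputs, and a counter machine computes $\delta$ from them. Then
$$\mathsf{wp}[\![C]\!](x)=\sum_k(s_k-s_{k-1})=[\![f]\!].\qquad∎$$

## 9 On Unbounded Demonic Choice

We admitted `pick` for $\mathsf{wp}$ and `havoc` for $\mathsf{wlp}$. The other two combinations are impossible, for the classical reason [1]. We include the argument because it completes the answer to the question on unbounded nondeterminism in [3].

The rule for `havoc` does not commute with increasing limits, so (1) no longer describes the least fixed point. In this section we work over rational states and use the Knaster–Tarski least fixed point.

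**Proposition 9.1.** *There is a program $C$, built from deterministic instructions and `havoc`, such that $\mathsf{wp}[\![C]\!](1)$ is not definable in $\mathsf{Exp}$.*

*Proof.* There is a uniformly decidable family $(\mathcal T_e)$ of trees on $\mathbb N$ such that $\{e\mid\mathcal T_e\text{ is well-founded}\}$ is $\Pi^1_1$-complete [21, Chapter 16]. In particular, this set is not arithmetical. Using deterministic subprograms for the computable operations, let $C$ on input $e\in\mathbb N$ be
$$s:=\langle\rangle;\quad\mathtt{while}(s\in\mathcal T_e)\{\mathtt{havoc}\ y;\ s:=s^\frown\lfloor y\rfloor\}.$$

For postexpectation $1$, the fixed point equation of the loop is
$$Y(s)=[s\notin\mathcal T_e]+[s\in\mathcal T_e]\cdot\inf_jY(s^\frown j).$$
The indicator of "no infinite branch of $\mathcal T_e$ extends $s$" is a solution. By well-founded induction, it lies below every solution. Hence $\mathsf{wp}[\![C]\!](1)$ is the indicator of well-foundedness of $\mathcal T_e$.

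By Lemma 5.4 and (2), however, every subset of $\mathbb N$ whose indicator is definable in $\mathsf{Exp}$ is arithmetical. ∎

Replacing `havoc` by `pick` in $C$ and applying $t\mapsto1-t$ to the fixed point equation shows the same for $\mathsf{wlp}$ with `pick`, at postexpectation $0$.

## 10 Discussion

### 10.1 Relative Completeness

For $f,g\in\mathsf{Exp}$ and $C\in\mathsf{pGCL}^+$, any upper or lower bound $[\![g]\!]$ on $\mathsf{wp}[\![C]\!]([\![f]\!])$ reduces effectively to one inequality between two members of $\mathsf{Exp}$. For claims about all real states, the oracle must compare assertions at real states. For claims about rational initial states, the oracle of [3] suffices, even if the program samples real numbers.

### 10.2 Other Distributions

Let $\rho(\sigma,t)$ be a density on $[0,\infty)$ that belongs to $\mathcal L_1$ as a function of $(\sigma,t)$. Sampling $x$ from $\rho$ has the transformer
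$$X\ \mapsto\ \sum_{j\in\mathbb N}\int_0^1\rho(\sigma,t+j)\cdot X(\sigma[x\mapsto t+j])\,dt .$$
It commutes with increasing limits. By Lemma 5.3, with one auxiliary variable for $t$, it acts effectively on each $\mathcal L_n$. So Theorem 7.1 holds unchanged with this instruction.

Every computable density qualifies, being the supremum of a computable sequence of rational multiples of indicators of boxes. Examples are the exponential and half-normal densities.

### 10.3 Pointer Programs

Allocation in quantitative separation logic [4] chooses an address demonically. If programs may compute with addresses, then allocating and freeing a cell simulates `havoc` on positive integers, and the proof of Proposition 9.1 applies. An assertion language that is expressive for this $\mathsf{wp}$ calculus must therefore define non-arithmetical sets.

## 11 Conclusion and Future Work

The assertion language of [3] is expressive for continuous, nondeterministic, and recursive programs, and for liberal, conditional, and runtime reasoning. We have determined the number of quantifier blocks needed at every level of postexpectation. The least expressive level is three over the reals and one over the rationals.

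*Future work.* Our bounds count blocks. The number of variables within a block is bounded in terms of $n$ and $d$, but it is large and we have not tried to minimize it. We have not treated nondeterministic choice of arbitrary real numbers, which leads beyond Borel expectations. It also remains to find a natural expressive language for pointer programs that cannot inspect addresses.
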